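\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Pure}{\mathscr{P}}
\newcommand{\Sep}{\mathscr{S}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\diff}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Generic Uniqueness and Non-Atomicity of Optimal Ensembles\\ for Bipartite Density Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a 2005 conjecture of Holevo, Shirokov and Werner: in infinite dimensions, the separable states that are not countable mixtures of product states are dense among all separable states. Specifically, we show that a generic separable state, in the sense of Baire, has exactly one representation as a mixture of pure product states, and that the mixing measure has no atoms. The phenomenon is not confined to separable states. At every finite level of entanglement, and also under an energy constraint, the entanglement of formation of a generic state is attained by a unique ensemble, which is non-atomic. Finally, we determine how fast the Schmidt coefficients of a vector dominated by a generic separable state can decay, and deduce that a generic entanglement-breaking channel has no non-zero Kraus operator of finite rank. The proofs combine a rigidity property of labelled ensembles with the ordered Heine--Borel property that Santoro and Panaretos used to study Bures--Wasserstein barycentres.

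\medskip
\noindent\textbf{MSC2020 classes:} 81P40, 81P42, 81P47, 46A55, 54E52
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Density operators, or \emph{states}, are the non-negative operators of unit trace on a Hilbert space. When a quantum system is prepared by drawing a unit vector at random, its state is the covariance operator of that vector. Many different laws share the same covariance, and several basic notions of entanglement theory are defined by choosing the most economical one.

\medskip

Formally, let $\rho$ be a state on $\Hbb_A\otimes\Hbb_B$. An \emph{ensemble} for $\rho$ is a probability measure $\mu$ on the pure states such that $\rho=\int\sigma\diff\mu(\sigma)$. Writing $e(\sigma)$ for the entropy of either marginal of $\sigma$, the \emph{entanglement of formation} \citep{BDSW} is
$$
E_F(\rho)=\min\left\{\int e\diff\mu\;:\;\mu\text{ is an ensemble for }\rho\right\},
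$$
and we call the minimisers \emph{optimal}. It vanishes exactly on the \emph{separable} states, whose optimal ensembles are their representations as mixtures of pure product states. Two questions arise at once: can an optimal ensemble be chosen to be discrete, and is it unique?

In finite dimensions, Carath\'eodory's theorem always supplies a finite optimal ensemble. Uniqueness holds for short mixtures of product states in general position (\citet{Kirk}, \citet{AS}), but it fails throughout the interior of the separable set.

In infinite dimensions, \citet{HSW} constructed separable states that are not \emph{countably decomposable}, i.e.\ that are not countable mixtures of product states. Their examples are averages of a product vector over a circle action. They showed that such states accumulate at every pure product state, and conjectured that they are dense in the set of all separable states \citep[][end of Section 4]{HSW}. \citet{Sh13} later gave examples whose countable decompositions contain no vector of finite Schmidt rank, along with channels having the corresponding property. Because of such states, it was long unclear whether restricting to countable ensembles changes the value of $E_F$ \citep{Sh10,Sh16}. \citet{MSZ} recently proved that it does not. Their theorem concerns the value of the infimum, and does not say how often a countable ensemble attains it. To our knowledge, the density conjecture has remained open.

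In this paper we prove the conjecture in a stronger form. We show that a generic state at any given finite level of entanglement has exactly one optimal ensemble, that this ensemble is non-atomic, and that the same is true of a generic state of bounded energy (Theorem~\ref{thm:main}). The conjecture follows from the case of zero entanglement, and it holds even if one of the two systems is a qubit (Corollary~\ref{cor:hsw}). We then find the sharp decay of Schmidt coefficients in the range of $\rho^{1/2}$, for a generic separable $\rho$ (Theorem~\ref{thm:schmidt}). Finally, we transfer the conclusion to entanglement-breaking channels (Theorem~\ref{thm:channels}).

Unlike the earlier constructions, our argument uses no symmetry. It is a category argument, and so it needs the exceptional states to form a countable union of closed sets. This is not automatic, since the pure states do not form a compact set, and an atom could escape to infinity along a convergent sequence of states. We rule this out with the key idea of \citet{SP}. They showed that a family of covariance operators is relatively compact once it is bounded in the L\"owner order by a compact family, and applied this to empirical Bures--Wasserstein barycentres, which are dominated by sample means. In our setting the dominated objects are atoms: if an ensemble for $\rho$ puts mass $p$ on $\sigma$, then $p\sigma\preceq\rho$. The second ingredient is a perturbation that makes a chosen optimal ensemble the only one, splits its atoms, and leaves $E_F$ exactly unchanged (Proposition~\ref{prop:label}).

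\section{Motivating Applications}

We mention three settings in which the structure of the ensembles, and not just the value of $E_F$, is of interest.

\paragraph*{Preparation of Quantum States.} Two distant parties can prepare a separable state by sharing a classical random variable and then preparing local states. The state is countably decomposable exactly when a discrete variable suffices. Our results show that exact preparation generically requires a continuous variable.

\paragraph*{Entanglement-Breaking Channels.} In finite dimensions, a channel breaks entanglement if and only if it has Kraus operators of rank one \citep{HSR}. The examples in \citep{HSW,Sh13} show that this criterion can fail in infinite dimensions. We show that it fails generically.

\paragraph*{Random Surfaces.} A complex random surface of the form $X(s,t)=a(s)b(t)$ with $\mathbb{E}\|X\|^2=1$ has a covariance operator that is a separable state. Uniqueness of the ensemble is then an identifiability statement: the covariance determines the law of the direction of $X$, weighted by $\|X\|^2$.

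\section{Background and Notation}

\subsection{Preliminaries}

Let $\Hbb_A,\Hbb_B$ be separable complex Hilbert spaces, and $\Hbb=\Hbb_A\otimes\Hbb_B$. We write $X\preceq Y$ when $Y-X$ is non-negative. States carry the trace norm $\|\cdot\|_1$, and subscripts denote marginals, so that $\rho_A=\tr_B\rho$. For a vector $v$ we put $[v]=vv^*$, and for a unit vector $v$ we abbreviate $[v]_A$ to $v_A$. The pure states form a closed set $\Pure=\{[v]:\|v\|=1\}$. We write $S(\rho)=-\tr(\rho\log\rho)$ for the entropy. By the lemma of \citet{Douglas}, for a bounded operator $T$,
\begin{equation}\label{eq:douglas}
[v]\preceq TT^*\quad\Longleftrightarrow\quad v=Tz\ \text{ for some } z \text{ with }\|z\|\le1.
\end{equation}

A vector $v\in\Hbb$ can be viewed as a Hilbert--Schmidt operator. Its singular values $s_1(v)\ge s_2(v)\ge\dots$ are its \emph{Schmidt coefficients}, and its rank is its \emph{Schmidt rank}. Each $s_k$ is continuous, and does not increase when a product $P\otimes Q$ of orthogonal projections is applied.

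A $G_\delta$ subset of a Polish space is Polish. A property holds for a \emph{generic} element of a Polish space if it holds on a set containing a dense $G_\delta$. By Baire's theorem, countably many generic properties hold simultaneously for a generic element. We refer to \citet{Kechris} for these facts.

\subsection{Ensembles and the Entanglement of Formation}

Ensembles are Borel probability measures on $\Pure$, with the topology of weak convergence, which we metrise by a metric $d$. An ensemble for $\rho$ is concentrated on vectors in the closure of $\range(\rho)$. Hence $E_F$ and the optimal ensembles are unaffected by isometric embeddings of the two local spaces. The function $e([v])=S(v_A)=S(v_B)$ is non-negative and lower semicontinuous, so $\mu\mapsto\int e\diff\mu$ is lower semicontinuous too. We also write $e(v)$ for $e([v])$.

The set $\Sep$ of separable states is the closed convex hull of the pure product states. We will use the following known facts.

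\begin{enumerate}
\item[\textbf{F(1)}] The minimum defining $E_F$ is attained, and $E_F$ is convex and lower semicontinuous \citep[][Proposition 3]{Sh10}. Moreover, $\Sep=\{E_F=0\}$ \citep[][Lemma 1]{HSW}.

\item[\textbf{F(2)}] If both local spaces are finite-dimensional, then $E_F$ is continuous \citep{Nielsen}, and every state has a finite optimal ensemble.

\item[\textbf{F(3)}] Let $P_n,Q_n$ be finite-rank projections increasing to the identities on $\Hbb_A,\Hbb_B$, and let $\rho_n$ be the normalisation of $(P_n\otimes Q_n)\rho(P_n\otimes Q_n)$. Then $\rho_n\to\rho$ and $E_F(\rho_n)\to E_F(\rho)$ \citep[][Section 3]{Sh16}.

\item[\textbf{F(4)}] Let $G$ be a non-negative self-adjoint operator on $\Hbb_A$ with $\tr\exp(-\beta G)<\infty$ for all $\beta>0$. Then $E_F$ is finite and continuous on $\{\rho:\tr(G\rho_A)\le E\}$, for every finite $E$ \citep[][Section 5]{Sh16}.
\end{enumerate}

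\subsection{The Ordered Heine--Borel Property}

Part (i) of the next lemma is the sequential form of \citet[][Lemma 3]{SP}. Part (ii) is due to \citet{HS}. Both follow from one tail estimate, which we include for completeness.

\begin{lemma}\label{lem:compact}
Let $\rho_n\to\rho$ be a convergent sequence of states.
\begin{enumerate}
\item[(i)] If $0\preceq X_n\preceq\rho_n$, then a subsequence of $\{X_n\}$ converges in trace norm to some $X$ with $0\preceq X\preceq\rho$.
\item[(ii)] If $\mu_n$ is an ensemble for $\rho_n$, then a subsequence of $\{\mu_n\}$ converges to an ensemble for $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The set $\{\rho_n\}_{n\ge1}\cup\{\rho\}$ is compact. By Dini's theorem there are finite-rank projections $P_k$ on $\Hbb$ with $\sup_n\tr(P_k^\perp\rho_n)\le4^{-k}$, where $P^\perp=I-P$. For $L\ge1$ consider the closed set
$$
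\mathcal{C}_L=\Big\{X\succeq0\;:\;\tr X\le1,\quad\sum_{k\ge1}2^k\,\tr(P_k^\perp X)\le L\Big\}.
$$
For $X\in\mathcal{C}_L$, the Cauchy--Schwarz inequality gives
$$
\|X-P_kXP_k\|_1\le\|P_k^\perp X\|_1+\|P_kXP_k^\perp\|_1\le2\big(\tr(P_k^\perp X)\big)^{1/2}\le2(2^{-k}L)^{1/2}.
$$
Thus $\mathcal{C}_L$ is totally bounded, and hence compact.

In case (i), every $X_n$ lies in $\mathcal{C}_1$, and the order relation passes to the limit. In case (ii), Markov's inequality gives $\mu_n(\Pure\setminus\mathcal{C}_L)\le1/L$, so Prokhorov's theorem yields a limit point $\mu$. For bounded $Z$, the map $\sigma\mapsto\tr(Z\sigma)$ is bounded and continuous on $\Pure$. Therefore $\int\tr(Z\sigma)\diff\mu(\sigma)=\tr(Z\rho)$, and $\mu$ is an ensemble for $\rho$.
\end{proof}

\section{Generic States and their Optimal Ensembles}

Genericity must be understood relative to a suitable set of states. The whole state space will not do, since a generic state is not separable \citep{CH}. We work in a non-empty $G_\delta$ set $\Xscr$ of states, subject to a \emph{stability} condition and a \emph{richness} condition.

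\begin{enumerate}
\item[\textbf{A(1)}] The restriction of $E_F$ to $\Xscr$ is finite and continuous.
\item[\textbf{A(2)}] For every $\varepsilon>0$, the following states are dense in $\Xscr$: those with exactly one optimal ensemble, all of whose atoms have mass less than $\varepsilon$.
\end{enumerate}

\noindent Condition A(1) ensures that optimality survives passage to a limit. It is trivial on a level set of $E_F$, and holds under an energy constraint by F(4). Condition A(2) is where infinite dimensionality enters. It asks only for small atoms, and so it can be verified with finite ensembles.

\subsection{From Small Atoms to No Atoms}

We first show that the two conditions suffice. The general scheme is familiar from generic uniqueness results for minimising measures, such as those of \citet{Mane}. Here Lemma~\ref{lem:compact} takes the place of compactness of the underlying space.

\begin{proposition}\label{prop:baire}
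Under A(1) and A(2), the states in $\Xscr$ whose optimal ensemble is unique and non-atomic form a dense $G_\delta$ subset of $\Xscr$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:baire}]
Let $\rho_n\to\rho$ in $\Xscr$, and let $\mu_n$ be optimal for $\rho_n$. By Lemma~\ref{lem:compact}(ii), along a subsequence $\mu_n$ converges to an ensemble $\mu$ for $\rho$. Any such limit is optimal, because A(1) gives
\begin{equation}\label{eq:stable}
\int e\diff\mu\le\liminf_{n}\int e\diff\mu_n=\lim_nE_F(\rho_n)=E_F(\rho).
\end{equation}

For $m\ge1$, let $\mathcal{U}_m$ be the set of $\rho\in\Xscr$ having two optimal ensembles at $d$-distance at least $1/m$. Applying \eqref{eq:stable} to both ensembles shows that $\mathcal{U}_m$ is closed in $\Xscr$.

Let $\mathcal{V}_m$ be the set of $\rho\in\Xscr$ having an optimal ensemble with an atom of mass at least $1/m$. Suppose that $\rho_n\in\mathcal{V}_m$ converge to $\rho\in\Xscr$, and let $\mu_n$ and $\sigma_n$ be the corresponding ensembles and atoms. Then
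$$
m^{-1}\sigma_n\preceq\rho_n.
$$
By Lemma~\ref{lem:compact} and \eqref{eq:stable}, we may assume that $\sigma_n\to\sigma\in\Pure$ and that $\mu_n\to\mu$, with $\mu$ optimal for $\rho$. Every closed ball $B$ of positive radius around $\sigma$ eventually contains $\sigma_n$, so the Portmanteau lemma gives $\mu(B)\ge\limsup_n\mu_n(B)\ge1/m$. Shrinking the ball, we find $\mu(\{\sigma\})\ge1/m$. Hence $\mathcal{V}_m$ is closed in $\Xscr$.

By A(2) with $\varepsilon=1/m$, the open set $\Xscr\setminus(\mathcal{U}_m\cup\mathcal{V}_m)$ is dense in $\Xscr$. The intersection of these sets over $m$ is exactly the set in the statement, and Baire's theorem concludes the proof.
\end{proof}

\subsection{Rigidity of Labelled Ensembles}

To verify A(2), we attach a label to each member of an optimal ensemble and give a copy of it to both parties. Orthogonal labels would clearly single out that ensemble, but would move the state far away. The point of this subsection is that linear independence is enough, so that the labels may be arbitrarily close to one another.

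All spaces in this subsection are finite-dimensional. Entanglement on $A\otimes A'\otimes B\otimes B'$ is measured between $A\otimes A'$ and $B\otimes B'$. The inequality in the next lemma is the usual monotonicity of $E_F$ under local operations \citep{BDSW}. What we need is its equality case.

\begin{lemma}\label{lem:equality}
Every unit vector $x\in A\otimes A'\otimes B\otimes B'$ satisfies $e(x)\ge E_F(x_{AB})$. If equality holds, then $x_{A'B'}=x_{A'}\otimes x_{B'}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:equality}]
Fix orthonormal bases $\{\varphi_k\}$ of $A'$ and $\{\chi_l\}$ of $B'$. Omitting zero terms, expand
$$
x=\sum_k\sqrt{q_k}\,\varphi_k\otimes x^k,\qquad x^k=\sum_l\sqrt{q_{kl}}\,\chi_l\otimes x^{kl},
$$
with unit vectors $x^k\in A\otimes B\otimes B'$ and $x^{kl}\in A\otimes B$. Then
$$
x_{BB'}=\sum_kq_k\,x^k_{BB'},\qquad x^k_A=\sum_lq_{kl}\,x^{kl}_A,\qquad x_{AB}=\sum_{k,l}q_kq_{kl}\,[x^{kl}].
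$$
Using concavity of the entropy twice, we obtain
$$
e(x)=S(x_{BB'})\ge\sum_kq_kS(x^k_{BB'})=\sum_kq_kS(x^k_A)\ge\sum_{k,l}q_kq_{kl}\,e(x^{kl})\ge E_F(x_{AB}).
$$

Suppose that $e(x)=E_F(x_{AB})$. Then the first inequality is an equality for every choice of $\{\varphi_k\}$, and strict concavity forces $x^k_{BB'}=x_{BB'}$ whenever $q_k>0$. Every unit vector $\varphi\in A'$ belongs to some orthonormal basis, so
$$
(\varphi^*\otimes I)\,x_{A'BB'}\,(\varphi\otimes I)=\langle\varphi,x_{A'}\varphi\rangle\,x_{BB'},\qquad\varphi\in A'.
$$
By polarisation, $x_{A'BB'}=x_{A'}\otimes x_{BB'}$. It remains to trace out $B$.
\end{proof}

\begin{proposition}\label{prop:label}
Let $\rho_0=\sum_{j=1}^Np_j[v_j]$ be a state on $A\otimes B$, where $p_j>0$, the unit vectors $v_j$ need not be distinct, and $\sum_jp_je(v_j)=E_F(\rho_0)$. Let $\tau_1,\dots,\tau_N$ be linearly independent unit vectors in $A'=B'$, and set
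$$
u_j=v_j\otimes\tau_j\otimes\tau_j,\qquad\rho=\sum_{j=1}^Np_j[u_j].
$$
Then $E_F(\rho)=E_F(\rho_0)$, and $\sum_jp_j\delta_{[u_j]}$ is the only optimal ensemble for $\rho$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:label}]
Since $e(u_j)=e(v_j)$, the stated ensemble has average entanglement $E_F(\rho_0)$. Let $\mu$ be any ensemble for $\rho$. Then $\int x_{AB}\diff\mu([x])=\rho_0$. Lemma~\ref{lem:equality} and Jensen's inequality, for the continuous convex function $E_F$, give
$$
\int e\diff\mu\ge\int E_F(x_{AB})\diff\mu([x])\ge E_F(\rho_0).
$$
Hence $E_F(\rho)=E_F(\rho_0)$, and the stated ensemble is optimal.

Now let $\mu$ be optimal. Both inequalities are then equalities. Thus $\mu$-almost every $x$ is of the form $\sum_jz_ju_j$ and satisfies $x_{A'B'}=x_{A'}\otimes x_{B'}$. For such an $x$,
$$
\range(x_{A'})\otimes\range(x_{B'})=\range(x_{A'B'})\subset\mathrm{span}\{\tau_j\otimes\tau_j:j\le N\}.
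$$
By linear independence, the Schmidt rank of $\sum_jy_j\,\tau_j\otimes\tau_j$ is the number of non-zero $y_j$. So the span on the right contains only $N$ lines of product vectors. The space on the left would contain infinitely many such lines if its dimension exceeded one. It is therefore the line through a single $\tau_j\otimes\tau_j$, and this forces $z_i=0$ for $i\ne j$.

Consequently, $\mu$ is concentrated on $[u_1],\dots,[u_N]$. These operators are linearly independent, because the vectors $u_j$ are, and so the masses of $\mu$ must be the $p_j$.
\end{proof}

\subsection{Generic Uniqueness and Non-Atomicity}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Hbb_A$ and $\Hbb_B$ be infinite-dimensional, and let $\Xscr$ be either of the following sets:
\begin{enumerate}
\item[(a)] $\{\rho:E_F(\rho)=c\}$, for some $c\in[0,\infty)$;
\item[(b)] $\{\rho:\tr(G\rho_A)\le E\}$, where $G$ is as in F(4) and $E<\infty$ exceeds the least eigenvalue of $G$.
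\end{enumerate}
Then the states in $\Xscr$ whose optimal ensemble is unique and non-atomic form a dense $G_\delta$ subset of $\Xscr$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sets are non-empty. By lower semicontinuity, the set in (b) is closed, and the set in (a) is the intersection of the closed set $\{E_F\le c\}$ with the open sets $\{E_F>c-1/n\}$. So both are $G_\delta$ sets, and both satisfy A(1). By Proposition~\ref{prop:baire}, it suffices to verify A(2), which we do in three steps. Call a state \emph{finite} if both its marginals have finite rank. Fix $\rho\in\Xscr$, and let $\rho_n$ be its truncations as in F(3).

\medskip

\noindent\textit{Step 1: finite states are dense in case (a).} Put $c_n=E_F(\rho_n)$, so that $c_n\to c$. If $c=0$, then every $\rho_n$ is separable and we are done. Let $c>0$. We correct $\rho_n$ by mixing it with another finite state, with a weight that tends to zero.

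If $c_n>c$, let $\pi$ be a pure product state. By convexity, $E_F((1-t)\rho_n+t\pi)\le c$ at $t=1-c/c_n$. By F(2), the value $c$ is attained at some $t\le1-c/c_n$.

If $c_n<c$, put $\delta=c-c_n$, which is less than $1$ for large $n$. Choose a unit vector $w$ of finite Schmidt rank with $e(w)=c+1$, whose marginals are supported in the kernels of $P_n$ and $Q_n$. A unit vector in the range of $(1-t)\rho_n+t[w]$ has the form $x=\sqrt{1-q}\,x_0+\sqrt q\,\zeta w$, where $x_0$ is a unit vector in $\range(\rho_n)$, $q\in[0,1]$ and $|\zeta|=1$. Its marginal is the direct sum $(1-q)(x_0)_A\oplus q\,w_A$, so $e(x)\ge(1-q)e(x_0)+q(c+1)$. Under any ensemble for $(1-t)\rho_n+t[w]$, the operator $(1-q)[x_0]$ has mean $(1-t)\rho_n$, and $q$ has mean $t$. Hence
$$
E_F\big((1-t)\rho_n+t[w]\big)\ge(1-t)c_n+t(c+1).
$$
At $t=\delta$ the right-hand side equals $c+\delta^2$. By F(2), the value $c$ is attained at some $t\le\delta$.

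\medskip

\noindent\textit{Step 2: finite states are dense in case (b).} Take $P_n$ to be the projection onto the first $n$ eigenvectors of $G$. Since $P_n$ commutes with $G$, we have $\limsup_n\tr(G(\rho_n)_A)\le E$. Mix $\rho_n$ with a pure product state whose first factor is a ground state of $G$, using a weight that tends to zero slowly enough. This gives finite states that converge to $\rho$, have energy strictly less than $E$, and have first marginal supported on finitely many eigenvectors of $G$.

\medskip

\noindent\textit{Step 3: labelling.} Let $\rho_0$ be one of the finite states constructed above, supported in $A\otimes B$ for finite-dimensional $A\subset\Hbb_A$ and $B\subset\Hbb_B$. Fix $\varepsilon>0$. By F(2), there is an optimal decomposition $\rho_0=\sum_{j=1}^Np_j[v_j]$. Splitting each term into equal copies, we may assume that $p_j<\varepsilon$ for all $j$.

Let $A'=B'=\mathbb{C}^{N+1}$, with orthonormal basis $f_0,\dots,f_N$. Since the local spaces are infinite-dimensional, there are isometries
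$$
V:A\otimes A'\to\Hbb_A,\qquad W:B\otimes B'\to\Hbb_B,\qquad\text{with}\quad V(a\otimes f_0)=a,\quad W(b\otimes f_0)=b.
$$
In case (b), we choose $A$ and the range of $V$ within the span of finitely many eigenvectors of $G$. For $t\in(0,1)$, the unit vectors $\tau_j=\sqrt{1-t^2}\,f_0+tf_j$, $1\le j\le N$, are linearly independent. Define
$$
\rho^{(t)}=\sum_{j=1}^Np_j\,\big[(V\otimes W)(v_j\otimes\tau_j\otimes\tau_j)\big].
$$
By Proposition~\ref{prop:label}, $E_F(\rho^{(t)})=E_F(\rho_0)$, and $\rho^{(t)}$ has exactly one optimal ensemble, with atoms of masses $p_j<\varepsilon$. Moreover, $\rho^{(t)}\to\rho_0$ as $t\to0$.

In case (a), $\rho^{(t)}\in\Xscr$ for every $t$. In case (b), $G$ is bounded on the range of $V$, so the energy of $\rho^{(t)}$ converges to that of $\rho_0$, and $\rho^{(t)}\in\Xscr$ for small $t$. This proves A(2).
\end{proof}

\begin{remark}
By \citet{MSZ}, the infimum of $\int e\diff\mu$ over countable ensembles equals $E_F(\rho)$ for every $\rho$. Theorem~\ref{thm:main} shows that this infimum is generically not attained. In case (b) this happens although $S(\rho_A)$ is bounded and $E_F$ is continuous, so it is not an effect of infinite entropy.
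\end{remark}

Taking $c=0$ proves the conjecture of \citet{HSW}. For separable states we can say a little more, and under the weakest possible assumption on the dimensions.

\begin{corollary}\label{cor:hsw}
Suppose that both local spaces have dimension at least two, and that one of them is infinite-dimensional. Then a generic $\rho\in\Sep$ has exactly one representation as a mixture of pure product states. The mixing measure is non-atomic, and its support is the set of all pure product states. In particular, the states that are not countably decomposable are dense in $\Sep$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hsw}]
Say $\dim\Hbb_B=\infty$. The closed set $\Xscr=\Sep$ satisfies A(1). Any separable state can be approximated by a finite mixture $\sum_jp_j[a_j\otimes b_j]$ of pure product states with $0<p_j<\varepsilon$. After an arbitrarily small perturbation, no two of the $a_j$ are parallel and the $b_j$ are linearly independent.

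Such a mixture has only one representation; this observation goes back to \citep{Kirk,AS}. Indeed, suppose that $\sum_jz_j\,a_j\otimes b_j=a\otimes b$. Applying to the second factor the functionals dual to the $b_j$, we see that each $z_ja_j$ is a multiple of $a$. So at most one $z_j$ is non-zero. Every representing measure is therefore concentrated on the linearly independent operators $[a_j\otimes b_j]$, and its masses are the $p_j$. This verifies A(2), and Proposition~\ref{prop:baire} gives uniqueness and non-atomicity.

Next, let $U$ be a non-empty relatively open set of pure product states. By \eqref{eq:stable} and the Portmanteau lemma, the states having a representing measure with $\mu(U)=0$ form a closed subset of $\Sep$. This subset has empty interior, since the finite mixture above can be chosen to include a term from $U$. Letting $U$ range over a countable base proves the claim about the support.

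Finally, a countable mixture of product states becomes a countable mixture of pure product states once the factors are diagonalised. A generic $\rho$ is thus not countably decomposable.
\end{proof}

\begin{remark}
The assumption on the dimensions is necessary. If both spaces are finite-dimensional, or if one is one-dimensional, then every separable state is countably decomposable, by Carath\'eodory's theorem or the spectral theorem. Note also that the exceptional states are dense as well, as the proofs show. So ``generic'' cannot be strengthened to ``on a dense open set''. Our conclusions are topological, and we make no claim about any particular law of a random state.
\end{remark}

\subsection{Dominated Vectors}

The members of \emph{any} countable ensemble for $\rho$, optimal or not, lie in $\range(\rho^{1/2})$, by \eqref{eq:douglas}. We now ask how close to a product vector an element of this range can be, as measured by the decay of its Schmidt coefficients. Separability forces these coefficients to be summable. Generically, it forces nothing more.

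\begin{theorem}\label{thm:schmidt}
Let $\Hbb_A$ and $\Hbb_B$ be infinite-dimensional.
\begin{enumerate}
\item[(i)] For every $\rho\in\Sep$ and $v\in\range(\rho^{1/2})$, we have $\sum_ks_k(v)<\infty$.
\item[(ii)] Let $0<w_1\le w_2\le\dots$ with $w_k\to\infty$. A generic $\rho\in\Sep$ is injective and satisfies
$$
\sum_kw_k\,s_k(v)=\infty\qquad\text{for all non-zero }v\in\range(\rho^{1/2}).
$$
\end{enumerate}
In particular, for a generic separable state, every non-zero vector in $\range(\rho^{1/2})$ has infinite Schmidt rank.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:schmidt}]
For (i), rescale so that $[v]\preceq\rho$. Let $\mu$ represent $\rho$ as a mixture of pure product states, and let $y$ be the sum of the first $K$ product vectors in the Schmidt decomposition of $v$, each with coefficient one. Then $|\langle y,a\otimes b\rangle|\le1$ for all unit vectors $a,b$, so
$$
\Big(\sum_{k\le K}s_k(v)\Big)^2=|\langle y,v\rangle|^2\le\langle y,\rho y\rangle=\int\langle y,\sigma y\rangle\diff\mu(\sigma)\le1.
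$$
Letting $K\to\infty$ proves (i). For (ii), define
$$
\mathcal{W}_m=\Big\{\rho\in\Sep\;:\;[v]\preceq\rho\ \text{ for some $v$ with }\ \|v\|\ge1/m\ \text{ and }\ \sum_kw_ks_k(v)\le m\Big\}.
$$
By \eqref{eq:douglas}, a separable state for which the series converges at some non-zero $v\in\range(\rho^{1/2})$ belongs to some $\mathcal{W}_m$.

\medskip

\noindent\textit{Step 1: $\mathcal{W}_m$ is closed.} Let $\rho_n\in\mathcal{W}_m$ converge to $\rho$, with corresponding vectors $v_n$. By Lemma~\ref{lem:compact}(i), along a subsequence $[v_n]$ converges to an operator dominated by $\rho$. The limit has rank one and trace at least $m^{-2}$, so it equals $[v]$ with $\|v\|\ge1/m$. After adjusting phases, $v_n\to v$. Fatou's lemma gives $\sum_kw_ks_k(v)\le m$.

\medskip

\noindent\textit{Step 2: $\mathcal{W}_m$ has empty interior.} Let $\rho_0=\sum_{j=1}^Np_j[a_j\otimes b_j]$ be a finite mixture of pure product states, and let $t\in(0,1)$. Choose $K$ with $w_K>2m^2/t^2$. Splitting terms, we may assume that $\sqrt{p_j}\le1/(2mK)$ for all $j$. Take orthonormal $f_1,\dots,f_N\in\Hbb_A$ orthogonal to all the $a_i$, and orthonormal $g_1,\dots,g_N\in\Hbb_B$ orthogonal to all the $b_i$. Set
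$$
u_j=\big(\sqrt{1-t^2}\,a_j+tf_j\big)\otimes\big(\sqrt{1-t^2}\,b_j+tg_j\big),\qquad\rho=\sum_jp_j[u_j]\in\Sep.
$$
Since $\langle u_j,a_j\otimes b_j\rangle=1-t^2$, we have $\|\rho-\rho_0\|_1\le3t$. It therefore suffices to show that $\rho\notin\mathcal{W}_m$.

Suppose that $[v]\preceq\rho$ and $\sum_kw_ks_k(v)\le m$. By \eqref{eq:douglas}, $v=\sum_jz_j\sqrt{p_j}\,u_j$ with $\sum_j|z_j|^2\le1$. Let $y_1\ge y_2\ge\dots$ be the numbers $|z_j|\sqrt{p_j}$ in decreasing order, followed by zeros. The projection of $v$ onto $\mathrm{span}\{f_j\}\otimes\mathrm{span}\{g_j\}$ is $t^2\sum_jz_j\sqrt{p_j}\,f_j\otimes g_j$, whence $s_k(v)\ge t^2y_k$. Consequently,
$$
\|v\|\le\sum_ky_k\le K\max_j\sqrt{p_j}+\frac{1}{t^2w_K}\sum_{k>K}w_ks_k(v)\le\frac1{2m}+\frac{m}{t^2w_K}<\frac1m.
$$

\medskip

\noindent\textit{Step 3: injectivity.} Let $\{h_i\}$ be an orthonormal basis of $\Hbb$. The non-injective states are the union, over $i,m\ge1$, of the sets
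$$
\{\rho\;:\;\rho h=0\ \text{ for some $h$ with }\ \|h\|\le1\ \text{ and }\ |\langle h_i,h\rangle|\ge1/m\}.
$$
Each of these is closed, by weak compactness of the unit ball. So the injective states form a $G_\delta$ set. They are dense in $\Sep$, since we may mix any state with an injective product state. Baire's theorem completes the proof.
\end{proof}

\subsection{Entanglement-Breaking Channels}

A channel from $\Hbb_A$ to $\Hbb_B$ is a map $\Phi(X)=\sum_iK_iXK_i^*$ on trace-class operators, where the \emph{Kraus operators} $K_i:\Hbb_A\to\Hbb_B$ satisfy $\sum_iK_i^*K_i=I$. It is \emph{entanglement-breaking} if $(\mathrm{id}\otimes\Phi)(\omega)$ is separable for every bipartite state $\omega$. Let $\mathscr{E}$ be the set of such channels, with the topology of pointwise convergence in trace norm.

\begin{theorem}\label{thm:channels}
Let $\Hbb_A$ and $\Hbb_B$ be infinite-dimensional. Then $\mathscr{E}$ is Polish, and for a generic $\Phi\in\mathscr{E}$, every non-zero operator in every Kraus representation of $\Phi$ has infinite rank.
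\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
Let $\mathscr{F}$ be the set of injective states on $\Hbb_A$, which is a $G_\delta$ set by the argument in Step 3 above. Fix an orthonormal basis $\{f_i\}$ of $\Hbb_A$. For $\alpha\in\mathscr{F}$ and a channel $\Phi$, put
$$
\psi_\alpha=\sum_i\alpha^{1/2}f_i\otimes f_i,\qquad J(\alpha,\Phi)=(\mathrm{id}\otimes\Phi)([\psi_\alpha]).
$$
The first marginal of $J(\alpha,\Phi)$ is $\alpha$. Conversely, any state with first marginal $\alpha$ has a purification $(I\otimes V)\psi_\alpha$ for an isometry $V$, and so equals $J(\alpha,\Phi)$ for some channel $\Phi$. This state is separable if and only if $\Phi\in\mathscr{E}$ \citep[][proof of Theorem 2]{HSW}. Thus $J$ maps $\mathscr{F}\times\mathscr{E}$ onto
$$
\Sep'=\{\rho\in\Sep:\rho_A\in\mathscr{F}\},
$$
which is a dense $G_\delta$ subset of $\Sep$.

We claim that $J$ is a homeomorphism between these two sets. The map $\alpha\mapsto\alpha^{1/2}$ is continuous from trace norm to Hilbert--Schmidt norm \citep{PS}, so $\psi_\alpha$ is continuous in $\alpha$. Since channels are contractions and product operators span a dense subspace, $J$ is continuous. For the inverse, note that for bounded $Z$,
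$$
\tr_A\big((Z\otimes I)J(\alpha,\Phi)\big)=\Phi\big((\alpha^{1/2}Z\alpha^{1/2})^{\mathsf T}\big),
$$
where the transpose refers to the basis $\{f_i\}$. The operators $(\alpha^{1/2}Z\alpha^{1/2})^{\mathsf T}$ are dense in the trace class, because $\alpha$ is injective. Hence $J$ is one-to-one. If $J(\alpha_n,\Phi_n)\to J(\alpha,\Phi)$, then $\alpha_n\to\alpha$ by taking marginals. The display then shows that $\Phi_n\to\Phi$ on a dense set, and so everywhere. This proves the claim. In particular, $\mathscr{E}$ is homeomorphic to the closed set $\{\rho\in\Sep:\rho_A=\alpha\}$, and is Polish.

By Theorem~\ref{thm:schmidt}, for a generic pair $(\alpha,\Phi)$ the state $J(\alpha,\Phi)$ dominates $[v]$ for no non-zero $v$ of finite Schmidt rank. By the Kuratowski--Ulam theorem \citep[][Theorem 8.41]{Kechris}, there is a fixed $\alpha$ for which this holds for a generic $\Phi$. If $K\neq0$ is a Kraus operator of such a $\Phi$, then $v=(I\otimes K)\psi_\alpha$ satisfies $[v]\preceq J(\alpha,\Phi)$. Since $\alpha$ is injective, the Schmidt rank of $v$ equals the rank of $K$, which must therefore be infinite.
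\end{proof}

\end{document}
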